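\documentclass[twocolumn,nofootinbib,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Lic}{\Lambda_{ic}}
\newcommand{\Nic}{N_{ic}}
\newcommand{\aic}{\alpha_{ic}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\eps}{\epsilon}
\newcommand{\tloss}{t_{\rm loss}}

\begin{document}

\title{Quirk Spin-down and Annihilation Above the Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the competition between spin-down, $\beta$-decay and
annihilation for a highly excited squirk pair that loses energy by dipole
radiation. Collider studies assume that the pair reaches its ground state
before it annihilates. We show that in general it does not. The angular
momentum performs a recurrent random walk, which the infracolor Coulomb
force biases toward the $S$-wave. We derive this walk, at leading order in
the velocity and first order in the Coulomb coupling, and solve it in
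closed form. The probability of descending from level $n$ by soft emission
falls at least as fast as $n^{-\nu}$, where
$\nu=\pi^3C_2\aic/[14\zeta(3)v]$. The branching fraction for rapid
$\beta$-decay, previously taken to be one, scales as $\Gamma_\beta^\nu$. An
exact invariant of radiation reaction in a linear potential determines the
evolution after $\beta$-decay. In two electroweak benchmarks with
photon-dominated spin-down, most pairs annihilate close to their production
energy, and the predicted resonance is largely replaced by a continuum.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The collider signals of quirks \cite{KL} with microscopic strings depend on
how and when the pair annihilates. Harnik, Kribs and Martin (HKM)
\cite{HKM} organized the possibilities into a tree of spin-down,
$\beta$-decay and annihilation, and used it to predict $Wjj$ and resonance
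rates for scalar quirks. The CDF excess that motivated them has since
disappeared \cite{CDF}, but their way of computing rates remains standard.
It rests on the assumption that a pair never annihilates before reaching
its ground state.

The argument for this assumption is that the orbital angular momentum $\ell$
performs a random walk as quanta are emitted, and so soon becomes too large
for annihilation. It is due to Kang and Luty \cite{KL}, who also cautioned
that photon emission may be too slow to protect uncolored fermionic quirks.
For squirks, Refs.~\cite{Burdman,HW} estimated the annihilation probability
per oscillation of a charged pair and concluded that early annihilation is
unlikely. The most recent studies \cite{Forsyth1,SUEP,Forsyth2} send every
pair that does not $\beta$-decay to the ground state. In particular,
Ref.~\cite{Forsyth2} treats a neutral pair that radiates only photons, and
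assumes explicitly that annihilation from excited $S$-waves is negligible.

In this paper we replace the assumption with a calculation. Our results are
as follows:
\begin{itemize}
\item[1.] The dipole rates define a walk in $\ell$ with an inward drift
$-\nu/\ell$, Eq.~(\ref{eq:walk}). The mean of $\ell^2$ grows as expected,
but the walk returns to $\ell=0$ again and again.
\item[2.] The Laplace transform of the $S$-wave occupation is an elementary
function, Eq.~(\ref{eq:g}). It gives a bound on the probability of
completing the spin-down, Eq.~(\ref{eq:main}), that vanishes as a power of
$\Lic/m$.
\item[3.] The mass spectrum of the annihilation products is given at leading
logarithmic order by Eq.~(\ref{eq:LL}).
\item[4.] When $\beta$-decay is much faster than spin-down, the $Wjj$ and
$WWjj$ rates of HKM are multiplied by the factors in Eq.~(\ref{eq:B}).
\item[5.] After a $\beta$-decay the orbit conserves the quantity $I$ of
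Eq.~(\ref{eq:I}). This postpones annihilation, so events containing a $W$
still accumulate near threshold.
\end{itemize}

The tools are familiar. The matrix elements are computed semiclassically
\cite{LL}, as for Rydberg atoms. A preference for $\ell\to\ell-1$ is well
known in hydrogen \cite{BS} and was noted for a logarithmic potential in
Ref.~\cite{Aitken}. Walks with a $1/\ell$ drift and their continuously
varying exponents go back to Gillis \cite{Gillis}. To our knowledge the
rates, exponent, branching fractions and invariant obtained here for quirks
are new.

We should be clear about the scope. We calculate nonrelativistic electric
dipole radiation of photons, or of perturbative gluons at large $N_c$. We do
not calculate the emission of infracolor glueballs, which we neglect as in
Refs.~\cite{Forsyth1,Forsyth2}, or the nonperturbative emission of pions.
In Sec.~\ref{sec:disc} we estimate how fast these would have to be to
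restore the usual picture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}
\label{sec:model}

An infracolor-singlet pair of reduced mass $\mu$ has the Hamiltonian
\begin{equation}
H=\frac{\mathbf p^2}{2\mu}+V(r),\qquad V=\kappa r-\frac{a}{r},
\end{equation}
where $\kappa\sim\Lic^2$ is the string tension, $a=C_2\aic$ and
$C_2=(\Nic^2-1)/2\Nic$. We treat $a$ as a constant. For an excitation energy
$E$ we define
\begin{align}
p&=\sqrt{2\mu E}, & v&=\frac p\mu, & \eta&=\frac av,\nonumber\\
T&=\frac{2p}{\kappa}, & \omega_0&=\frac\pi T, & n&=\frac{4pE}{3\pi\kappa}.
\label{eq:defs}
\end{align}
Here $T$ is the time between close passages of the squirks, $\omega_0=dE/dn$
is the oscillation frequency, and $n\gg1$ is the level number. The pair is
produced with $\ell=0$ (gluon fusion) or $\ell=1$ ($q\bar q$ annihilation).

A dipole transition of energy $\omega$ from $\ell$ to $\ell'=\ell\mp1$ has
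the rate
\begin{equation}
\Gamma=\frac43\,\alpha_r\,\omega^3\,\frac{L}{2\ell+1}\,
|\langle f|r|i\rangle|^2,\quad L=\max(\ell,\ell').
\label{eq:E1}
\end{equation}
For photons $\alpha_r=\alpha\mu^2(Q_1/m_1-Q_2/m_2)^2$, which is $\alpha Q^2$
for a squirk and its antiparticle.

Equation~(\ref{eq:E1}) also describes colored squirks such as those of HKM,
provided $\omega_0\gg\Lambda_{\rm QCD}$ and $N_c$ is large. A color-adjoint
pair then remains adjoint after an emission, and its QCD potential
$\alpha_s/(2N_cr)$ vanishes, both up to $O(1/N_c^2)$. For equal masses the
dipole charge is $(T_1^a-T_2^a)/2$, so $\alpha_r=N_c\alpha_s(\omega_0)/4$.

The widths found below are much smaller than $\omega_0$, so different radial
levels do not interfere. After averaging over orientations, the density
matrix has no elements between different values of $\ell$ either. The cascade
is therefore a Markov process for the level populations.

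We work at leading order in $v$ and for $n\gg1$, and we expand the radiative
rates to first order in $\eta$. Solving the cascade with these rates sums all
powers of $\eta\ln n$. The omitted terms are $O(\eta^2\ln n)$, as discussed
in Appendix~\ref{app:higher}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spin-down}

\subsection{Radiative transitions}
\label{sec:rates}

For $\ell\ll n$ the orbit is nearly radial, and the matrix element in
Eq.~(\ref{eq:E1}) is dominated by $r\sim E/\kappa$. The normalized reduced
wave function there is $[4/Tv(r)]^{1/2}\sin\Phi(r)$, where $v(r)$ is the local
velocity. Near the origin the string is negligible, and this function matches
onto a Coulomb wave with phase $-\pi\ell/2+\arg\Gamma(\ell+1-i\eta)$. Raising
$\ell$ from $L-1$ to $L$ therefore lowers the phase by $\pi/2+\theta$, where
\begin{equation}
\tan\theta=\eta/L .
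\end{equation}
Since $\partial\Phi/\partial E$ is the time $t(r)$ needed to reach $r$ from
the origin, we have for $\omega\ll E$
\begin{equation}
\Phi_i-\Phi_f=\omega\,t(r)\mp(\pi/2+\theta).
\end{equation}
Upper signs refer to $\ell\to\ell-1$ and lower signs to $\ell\to\ell+1$.

Both states must decay beyond the outer turning point, $t=T/2$. Their phase
difference there is thus a multiple of $\pi$, which fixes the frequencies:
\begin{equation}
w\equiv\frac{\omega T}{2}=\frac{k\pi}{2}\pm\theta,\qquad k=1,3,5,\dots
\label{eq:w}
\end{equation}
We now measure time from the turning point and drop the rapidly oscillating
term $\cos(\Phi_i+\Phi_f)$. Up to a sign,
\begin{align}
\langle f|r|i\rangle&=\frac2T\int_0^{T/2}\!dt\;
\frac{\kappa}{2\mu}\Big(\frac{T^2}{4}-t^2\Big)\cos\omega t\nonumber\\
&=\frac{2\kappa}{\mu T\omega^3}\,(\sin w-w\cos w).
\end{align}
Inserting this and Eq.~(\ref{eq:w}) into Eq.~(\ref{eq:E1}) gives
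\begin{align}
\Gamma(\ell\to\ell\mp1)&=\frac{4\alpha_r\kappa v}{3\mu}\,
\frac{L}{2\ell+1}\,R_\pm,\nonumber\\
R_\pm&=\sum_{k\ \rm odd}\frac{(\cos\theta\pm w\sin\theta)^2}{w^3}.
\label{eq:R}
\end{align}
The term $\sin^2\theta/w$ is Coulomb bremsstrahlung. It is cut off at
$w\sim n/L$, where $1/\omega$ equals the duration $L/pv$ of a close passage.

Define $\Sigma_j=\sum_{k\,\rm odd}(k\pi/2)^{-j}$, so that $\Sigma_2=1/2$,
$\Sigma_3=7\zeta(3)/\pi^3$ and $\Sigma_4=1/6$. Expanding in $\theta$,
\begin{align}
R_\pm&=\Sigma_3\pm\theta\,(2\Sigma_2-3\Sigma_4)+O(\theta^2\ln n)\nonumber\\
&=\frac{\eta_c}{2}\Big[1\pm\frac{\nu}{L}
+O\Big(\frac{\eta^2\ln n}{L^2}\Big)\Big],
\label{eq:Rexp}
\end{align}
where
\begin{equation}
\eta_c=\frac{14\zeta(3)}{\pi^3}\simeq0.543,\qquad
\nu=\frac{\eta}{\eta_c}.
\end{equation}
The total emission rate for $\ell\ge1$ is then
\begin{equation}
\Gamma_r=\frac23\,\eta_c\,\frac{\alpha_r\kappa v}{\mu}.
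\label{eq:Gr}
\end{equation}
We use $\tau=\int\Gamma_r\,dt$ as the time variable. In these units the rates
for raising and lowering $\ell$ are
\begin{equation}
b_\ell=\frac{\ell+1-\nu}{2\ell+1},\qquad
d_\ell=\frac{\ell+\nu}{2\ell+1},
\label{eq:walk}
\end{equation}
except that $d_0=0$. We take $0\le\nu<1$ throughout.

Equation~(\ref{eq:walk}) implies
$d\langle\ell(\ell+1)\rangle/d\tau=2(1-\nu)$, which is the familiar
square-root growth. It is, however, the growth of the radius of a random walk
in $2(1-\nu)$ dimensions. In two or fewer dimensions such a walk keeps
returning to the origin, so a large mean does not exclude annihilation.

\subsection{Radiation reaction}
\label{sec:rr}

At large $\ell$ the mean evolution is classical. This provides a check of
Eq.~(\ref{eq:walk}) and also gives its leading correction in $\ell/n$. The
reaction force is $t_r\dot{\mathbf F}$, where $\mathbf F=-\nabla V$ and
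$t_r=2\alpha_r/3\mu$. Averaged over an orbit of angular momentum $L$, its
power and torque are
\begin{equation}
\dot E=-\frac{t_r}{\mu}\langle V'^2\rangle,\qquad
\dot L=-\frac{t_rL}{\mu}\Big\langle\frac{\kappa}{r}+\frac{a}{r^3}\Big\rangle .
\label{eq:rr}
\end{equation}

A straight passage at impact parameter $L/p$ has $\int dt/r^3=2p^2/vL^2$. The
Coulomb torque is therefore $\dot L=-t_ra\kappa/L$. Dividing by
$\Gamma_r=t_r\eta_c\kappa v$ gives $dL/d\tau=-\nu/L$, which agrees with the
$\nu$-dependent part of $b_\ell-d_\ell$.

The energy loss is dominated by the string, $\dot E=-t_r\kappa^2/\mu$. With
$\tloss=E/|\dot E|$ this gives
\begin{equation}
\frac{dn}{d\tau}=-\frac{2}{\pi\eta_c},\qquad
\Gamma_r\tloss=\frac{3\pi\eta_c}{4}\,n .
\label{eq:ndot}
\end{equation}

For the string alone ($a=0$), Eq.~(\ref{eq:rr}) can be integrated for an
orbit of any shape. Consider
\begin{equation}
I(E,L)=\oint\frac{dr}{r}\sqrt{2\mu(E-\kappa r)-\frac{L^2}{r^2}} .
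\label{eq:I}
\end{equation}
If $T_r$ is the radial period, then $\partial_EI=T_r\langle1/r\rangle$ and
$\partial_LI=-(L/\mu)T_r\langle1/r^3\rangle$. The mean radial force vanishes,
$\langle L^2/\mu r^3\rangle=\kappa$, so $\partial_LI=-\kappa T_r/L$. Hence
\begin{equation}
\dot I=-T_r\Big\langle\frac1r\Big\rangle\frac{t_r\kappa^2}{\mu}
+\frac{\kappa T_r}{L}\,\frac{t_r\kappa L}{\mu}\Big\langle\frac1r\Big\rangle=0 .
\end{equation}

For $L\ll n$, split the integral at a radius $r_1$ with
$L/p\ll r_1\ll E/\kappa$. The inner part is $2p[\ln(2pr_1/L)-1]$ and the outer
part is $2p[\ln(4E/\kappa r_1)-2]$. Thus
\begin{equation}
I=2p\,(y-3),\qquad y=\ln\frac{6\pi n}{L}.
\label{eq:Iy}
\end{equation}
Conservation of $I$ gives $d\ln L/d\ln E=y/2$. The string makes the orbit more
radial, and adds to the walk an inward drift $-\gamma L$ with
\begin{equation}
\gamma=\frac y2\,\Big|\frac{d\ln E}{d\tau}\Big|=\frac{2y}{3\pi\eta_cn}.
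\label{eq:gamma}
\end{equation}
Reversing the sense of the orbit exchanges raising and lowering, so a
correction of first order in $L/n$ enters the two rates with opposite signs:
\begin{equation}
b_\ell\to b_\ell(1-\gamma L),\qquad d_\ell\to d_\ell(1+\gamma L).
\label{eq:damp}
\end{equation}
This matters only for $\tau\gtrsim1/\gamma\sim n/\ln n$. It stops the growth
of the angular momentum at $\ell^2\sim1/\gamma$, so the condition $\ell\ll n$
is maintained.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Annihilation}

An $S$-wave level annihilates at the rate $\Gamma_A=K|\psi(0)|^2$, where $K$
is the threshold cross section times velocity. Near the origin the wave
function of Sec.~\ref{sec:rates} is $(4/Tv)^{1/2}\sqrt{S}\,pr$, with $S$ the
Sommerfeld factor. Therefore
\begin{equation}
|\psi(0)|^2=\frac{\mu\kappa}{2\pi}\,S,\qquad
S=\frac{2\pi\eta}{1-e^{-2\pi\eta}} .
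\end{equation}
The string tension cancels in the ratio of annihilation to radiation. For
equal masses $m$, writing $K=\pi c_A/m^2$,
\begin{equation}
\eps\equiv\frac{\Gamma_A}{\Gamma_r}=\frac{3\,c_A\,S}{16\,\eta_c\,\alpha_r\,v}.
\label{eq:eps}
\end{equation}

At threshold only the seagull vertex contributes to annihilation into two
gauge bosons of coupling $\alpha_g$. For a normalized color wave function $X$
it gives
$c_A=\frac12\alpha_g^2\sum_{ab}|{\rm Tr}\,X\{T^a,T^b\}|^2$. We will need
\begin{equation}
c_A=\begin{cases}
C_2\,\aic^2 & \text{uncolored pair}\to g'g',\\[2pt]
\frac14\Nic N_c\,\alpha_s^2 & \text{color adjoint}\to gg,
\end{cases}
\end{equation}
where $g'$ is the infragluon and the second line holds at large $N_c$. The
first line agrees with the $g'g'$ width of HKM once their factor of $N_c=3$
is removed.

For a neutral uncolored pair $\eps\sim\aic^2/(\alpha v)$, which is of order
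one. We neglect annihilation in higher partial waves. It is suppressed by
$v^2$, and could only lower the survival probabilities found below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Survival Probability}

\subsection{Solution of the walk}
\label{sec:solve}

We first hold $\nu$ and $\eps$ fixed and set $\gamma=0$, which is accurate for
$\tau\ll n/\ln n$. Let the pair also have an $\ell$-independent decay rate
$s$. This serves as a Laplace variable now, and as the $\beta$-decay rate in
Sec.~\ref{sec:BR}.

Let $F_\ell$ be the probability that a pair starting at $\ell$ reaches the
$S$-wave before this decay. Then $F_0=1$, and for $\ell\ge1$ conditioning on
the first step gives
\begin{multline}
(1+s)(2\ell+1)F_\ell\\=(\ell+1-\nu)F_{\ell+1}+(\ell+\nu)F_{\ell-1}.
\label{eq:rec}
\end{multline}
This is the recursion for associated Legendre functions of order $\nu$, so
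$F_\ell=Q^\nu_\ell(1+s)/Q^\nu_0(1+s)$.

Let $g(s)$ be the mean total time spent in the $S$-wave by a pair that starts
there, with annihilation switched off. Conditioning on the first step again,
\begin{equation}
1/g=s+(1-\nu)(1-F_1).
\label{eq:gF}
\end{equation}
We evaluate this in Appendix~\ref{app:rec}, with the result
\begin{equation}
g(s)=\frac{(1+2/s)^\nu-1}{2\nu}.
\label{eq:g}
\end{equation}
It diverges as $s\to0$, even for $\nu=0$, where it equals $\frac12\ln(1+2/s)$.

Switching on annihilation adds $\eps$ to the right-hand side of
Eq.~(\ref{eq:gF}). The probability of annihilating before the decay is
$\eps$ times the mean time in the $S$-wave:
\begin{equation}
A_\ell(s)=F_\ell\,\frac{\eps g}{1+\eps g}.
\label{eq:A}
\end{equation}

\subsection{Bound on complete spin-down}

Now remove the extra decay, and let $P_\ell(\tau)$ be the probability that a
pair starting at $\ell$ has not annihilated by time $\tau$. Its Laplace
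transform is $(1-A_\ell)/s$, which for $\ell=0$ is $1/[s(1+\eps g)]$. Also,
$g$ is the transform of the probability $\rho(\tau)$ of being in the $S$-wave
when $\eps=0$. Hence
\begin{equation}
1=P_0(\tau)+\eps\int_0^\tau d\tau'\rho(\tau')\,P_0(\tau-\tau').
\end{equation}
Since $P_0(\tau)\le P_0(\tau-\tau')\le1$, it follows that
\begin{equation}
1-\eps G(\tau)\le P_0(\tau)\le\frac{1}{1+\eps G(\tau)},
\label{eq:P0}
\end{equation}
where $G(\tau)=\int_0^\tau\rho\,d\tau'$. Inverting $g/s$ term by term in $1/s$
gives
\begin{align}
G(\tau)&=\frac{{}_1F_1(-\nu;1;-2\tau)-1}{2\nu}\nonumber\\
&\simeq\frac1{2\nu}\Big[\frac{(2\tau)^\nu}{\Gamma(1+\nu)}-1\Big]
\qquad(\tau\gg1).
\label{eq:G}
\end{align}
For $P$-wave production we use the backward equation
$dP_0/d\tau=(1-\nu)(P_1-P_0)-\eps P_0$. Its left-hand side is not positive, so
\begin{equation}
P_1(\tau)\le\Big(1+\frac{\eps}{1-\nu}\Big)P_0(\tau).
\label{eq:P1}
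\end{equation}

The resulting upper bounds remain valid when the parameters evolve. As the
energy falls, both $\nu\propto1/v$ and $\eps\propto S/(\alpha_rv)$ increase,
and Eq.~(\ref{eq:damp}) adds a further inward drift. At every $\ell$ the true
walk thus has a smaller raising rate, a larger lowering rate and a larger
annihilation rate than the walk frozen at the initial parameters.

Run the two walks together on the clock $\tau$. When they are at different
$\ell$, let them jump independently. When they are at the same $\ell$,
correlate the jumps so that the true walk steps up only if the frozen one
does, and the frozen walk steps down or annihilates only if the true one does.
Steps have unit length, so the true walk never lies above the frozen one, and
it annihilates no later.

To spin down, the pair must first descend from level $n$ to $n/2$, that is, to
$2^{-2/3}\simeq63\%$ of its excitation energy. By Eq.~(\ref{eq:ndot}) this
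takes $\tau_{1/2}=\pi\eta_cn/4$, with relative fluctuations that vanish at
large $n$. If initially $\nu<2^{-1/3}$, then $\nu<1$ throughout this interval.
The probability of complete spin-down therefore obeys
\begin{equation}
\BR_\ell(\text{spin-down})\le
\frac{1+\ell\,\eps/(1-\nu)}{1+\eps\,G(\pi\eta_cn/4)},
\label{eq:main}
\end{equation}
for $\ell=0,1$, with all parameters evaluated at production. The right-hand
side falls as $n^{-\nu}\propto(\Lic/m)^{2\nu}$ at fixed $\nu$ and $\eps$. The
same branching fraction is set to one in
Refs.~\cite{HKM,Forsyth1,SUEP,Forsyth2}.

Equation~(\ref{eq:main}) concerns the soft cascade. Hard bremsstrahlung,
including direct capture into low levels, starts at $O(\eta^2)$ and is a
separate route to the ground state.

\subsection{Mass spectrum}

The full distribution of annihilation energies can be found at leading
logarithmic order, meaning $n\to\infty$ with $\nu\ln n$ and $\eps\ln n$ fixed.
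In this limit $G\to\bar G\equiv(n^\nu-1)/2\nu$ for any $\tau$ equal to $n$ up
to logarithms.

The walk relaxes in a time $\tau\sim1/\gamma$, during which $E$ changes only by
a fraction $O(1/\ln n)$. Because $g$ varies slowly on a logarithmic scale, the
upper bound in Eq.~(\ref{eq:P0}) is saturated. A fraction $1/(1+\eps\bar G)$
of the pairs survives this stage, for either initial $\ell$.

The survivors have the distribution $\pi_\ell h_\ell$, where $h_\ell$ varies
slowly and $\pi_\ell$ solves the detailed balance condition
$\pi_{\ell-1}b_{\ell-1}=\pi_\ell d_\ell$ with $\pi_0=1$. From
Eqs.~(\ref{eq:walk}) and (\ref{eq:damp}),
\begin{equation}
\pi_\ell\simeq2\ell^{1-2\nu}e^{-\gamma\ell^2},\qquad
Z\equiv\sum_\ell\pi_\ell\simeq\frac{n^{-\nu}}{\gamma}.
\end{equation}
For $\ell^2\ll1/\gamma$ a constant probability current flows inward,
\begin{equation}
j=\eps h_0=\pi_{\ell-1}b_{\ell-1}(h_\ell-h_{\ell-1}),
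\end{equation}
with $\pi_{\ell-1}b_{\ell-1}\simeq\ell^{1-2\nu}$. Summing up to
$\ell\sim\gamma^{-1/2}$, where most of the probability lies, gives
$h\simeq j\,(1/\eps+\bar G)$. The loss rate is then
\begin{equation}
\frac{j}{Zh}=\frac{\gamma\,\eps\,n^\nu}{1+\eps\bar G}.
\end{equation}
This is $O(\gamma/\ln n)$, which justifies treating the distribution as
stationary.

Finally we use Eq.~(\ref{eq:gamma}) with $y\simeq\frac12\ln n$. The
probability that a pair produced at $E_0$ survives down to $E$ is
\begin{equation}
P(E)=\frac{1}{(1+\eps\bar G)_{E_0}}
\exp\bigg[-\!\int_E^{E_0}\!\frac{dE'}{E'}\,
\frac{\eps\,n^\nu\ln n}{4(1+\eps\bar G)}\bigg].
\label{eq:LL}
\end{equation}
The annihilation products have invariant mass $2m+E$. Their spectrum consists
of a peak at the production energy and a tail $dP/dE$ below it. For a pure
string with efficient annihilation ($\nu=0$, $\eps\ln n\gg1$), the exponential
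reduces to $(E/E_0)^{1/2}$, independently of the couplings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branching Fractions and Signal Estimates}
\label{sec:BR}

\subsection{$\beta$-decay}

Let $\Gamma_\beta$ be the total $\beta$-decay rate of the two constituents. In
the usual treatment the decay precedes the end of spin-down with probability
$1-e^{-\Gamma_\beta\tloss}$ \cite{HKM,Forsyth1}. This is essentially one for
$\Gamma_\beta\tloss\gg\ln n$.

In the same regime the decay occurs at $\tau\ll n/\ln n$, so
Sec.~\ref{sec:solve} applies with $s=\Gamma_\beta/\Gamma_r$. The true
branching fraction is $B_\ell=1-A_\ell$. Eliminating $F_1$ with
Eq.~(\ref{eq:gF}),
\begin{equation}
B_0=\frac{1}{1+\eps g},\qquad
B_1=\Big[1+\frac{\eps\,(1-sg)}{1-\nu}\Big]B_0 .
\label{eq:B}
\end{equation}
At small $s$, $B_0\simeq(2\nu/\eps)(\Gamma_\beta/2\Gamma_r)^\nu$. For a
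three-body decay with mass splitting $\Delta m$, this scales as
$(\Delta m)^{5\nu}$. When $\eps\gtrsim1$, the decay dominates only if it is
about as fast as a \emph{single} emission. That condition is stronger than
the usual one by a factor of order $n$.

In the model of HKM the charged squirks decay as $u_\pm\to W^\pm u_0$, and the
main source of the signal is $u_\pm u_\pm^\dagger$ production. For rapid
$\beta$-decay its rate becomes
\begin{multline}
\sigma(WWjj)=\BR(u_0u_0^\dagger\to gg)\\
\times\sum_{\ell=0,1}\int dE\,
\frac{d\sigma_\ell(u_\pm u_\pm^\dagger)}{dE}\,B_\ell(E).
\end{multline}
Only the first decay is suppressed. As we show next, it leaves the pair at
large $L$ for a time of order $\tloss$, during which the second decay occurs.
The $Wjj$ rate from $u_\pm u_0^\dagger$ has the same form, with $\ell=1$ and
the values of $K$ and $\alpha_r$ for that pair.

\subsection{The dijet mass after $\beta$-decay}

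A decay in flight gives the pair a large angular momentum, as was noted in
Ref.~\cite{Burdman}. A change $\delta\mathbf p$ in the relative momentum at
separation $r\sim E/\kappa$ gives
$L=|\mathbf r\times\delta\mathbf p|\sim n\,\delta p/p$.

As long as $L^2\gg n$ and $\eta\lesssim1$, the drift $\gamma L$ exceeds both
the Coulomb drift and the diffusion. If the daughters still radiate, the orbit
therefore evolves at the fixed value of $I$ set by the decay. Once it is
nearly radial, Eq.~(\ref{eq:Iy}) gives
\begin{equation}
L=6\pi e^{-3}\,n\,e^{-I/2p}.
\end{equation}
The $S$-wave is out of reach until $L^2$ has fallen to the order of $n$. To
logarithmic accuracy this happens at
\begin{equation}
E_*\simeq\frac{I^2}{2\mu\ln^2n(E_*)}.
\end{equation}
For $\delta p\sim p$ we have $I\sim p$, so $E_*/E\sim1/\ln^2n$. The dijet mass
in events with a $W$ is then at most about $2m_0+E_*$, where $m_0$ is the mass
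of $u_0$. The recoil against the $W$ thus preserves a feature near threshold,
even when directly produced pairs give a continuum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Benchmarks}

Table~\ref{tab} evaluates our formulae for three squirk--antisquirk pairs.
Benchmark 1 is an uncolored version of the $u_\pm$ of HKM. Benchmark 2 is the
charge-$2/3$ squirk of Ref.~\cite{Forsyth2}, at a point in the range studied
there. Benchmark 3 is a heavy colored squirk, with $\Lic$ large enough for
gluon emission to be perturbative.

We take $\Nic=3$, $\kappa=3.6\Lic^2$ \cite{Forsyth1}, and a relative velocity
$v=0.7$, so that each squirk moves at $0.35$. We use
$\aic(q)=2\pi/[11\ln(q/\Lic)]$, with $q=p$ in $a$ and $q=m$ in $c_A$. The
choice $q=p$ is conservative: passages with larger $\ell$ probe a larger
coupling, which strengthens the inward drift. The other inputs are
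$\alpha=1/137$, $\alpha_s(m)=0.085$ and $\alpha_s(\omega_0)=0.28$.

\begin{table}[t]
\renewcommand{\tabcolsep}{0.5em}
\begin{tabular}{|c|ccc|}\hline
 & Bench 1 & Bench 2 & Bench 3\\ \hline
$\alpha_r$ & $\alpha$ & $4\alpha/9$ & $3\alpha_s/4$\\
$m$ & 500 & 500 & 1500\\
$\Lic$ & 1 & 5 & 15\\ \hline
$E$ & 61 & 61 & 184\\
$\omega_0$ & 0.032 & 0.81 & 2.4\\
$n$ & 1260 & 51 & 51\\
$\nu$ & 0.39 & 0.56 & 0.56\\
$\eps$ & 1.37 & 7.0 & 0.086\\
$G(\tau_{1/2})$ & 20.5 & 7.5 & 7.5\\ \hline
$\BR_0(\text{spin-down})$ & $\le0.034$ & $\le0.019$ & $\le0.61$\\
$\BR_1(\text{spin-down})$ & $\le0.11$ & $\le0.32$ & $\le0.73$\\
$B_0$ & 0.10 & 0.09 & 0.89\\
$B_1$ & 0.29 & 0.63 & 0.96\\ \hline
\end{tabular}
\caption{Benchmark points, with masses and energies in GeV. The spin-down
bounds are Eq.~(\ref{eq:main}), for stable constituents. The $\beta$-decay
fractions are Eq.~(\ref{eq:B}), for $\Gamma_\beta\tloss=30$. In the usual
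treatment every entry in the last four rows equals one.}
\label{tab}
\end{table}

Uncolored squirks are produced in the $P$-wave. At this order, at least $89\%$
of the pairs in Benchmark 1 and $68\%$ in Benchmark 2 annihilate while they
still have more than $63\%$ of their excitation energy. For colored squirks the
effect is smaller, because gluon emission is faster.

These are leading-order numbers. Since $\eta^2\ln n\simeq0.3$--$0.4$, we expect
corrections of tens of percent. Benchmark 3 is only illustrative: it also has
sizeable $1/N_c^2$ corrections, and its small $\eps$ makes hard emission more
important.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Implications and Discussion}
\label{sec:disc}

We have shown that the fate of a squirk pair is controlled by $\eps G$, the
annihilation rate multiplied by the total time spent in the $S$-wave. There
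are two regimes:

\begin{itemize}
\item[1.] Slow radiation, $\eps G\gg1$. This includes neutral electroweak
pairs that radiate only photons. Most pairs annihilate near their production
energy, so the $\gamma\gamma$ or $g'g'$ mass distribution largely follows the
production spectrum. Little energy is left for the soft photon signal. The
assumption of ground state annihilation in Ref.~\cite{Forsyth2} therefore
fails, at least for nonrelativistic pairs, within the photon-only spin-down
adopted there.

\item[2.] Fast radiation, $\eps G\ll1$. Suppose that pion or glueball emission
adds unbiased steps, of the form of Eq.~(\ref{eq:walk}) with $\nu=0$, at a rate
$\Gamma_x$. The solution of Sec.~\ref{sec:solve} and Eq.~(\ref{eq:P0}) still
hold, with $\Gamma_r$ replaced by $\Gamma_r+\Gamma_x$ and with $\nu$ and $\eps$
multiplied by $\Gamma_r/(\Gamma_r+\Gamma_x)$. In the hadronic model of HKM
there is one emission per passage. Then $\eps\simeq\Gamma_AT=c_AvS/4$, which is
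below $10^{-2}$ for our benchmarks, and $G\simeq3$ after a hundred emissions.
Early annihilation is then a few percent effect.
\end{itemize}

Ground state annihilation thus requires an emission probability per passage
well above the percent level. Pion emission plausibly provides this. Photon
emission, with $\Gamma_rT=\frac43\eta_c\alpha_rv^2\sim10^{-3}$, does not. For
neutral uncolored pairs a dominant resonance is therefore tied to efficient
glueball emission, and neglecting glueballs is not a conservative choice when
setting resonance limits.

Several questions remain open. We have not treated relativistic pairs, which
make up much of the LHC sample, or the slow regime $\nu\ge1$. Nor have we
treated gluon emission with $\omega_0\lesssim\Lambda_{\rm QCD}$ or with small
$n$, which the original Tevatron benchmarks would require. Revised mass limits
will need the first of these, together with a calculation of glueball emission
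at small $\ell$.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solution of the Recursion}
\label{app:rec}

Set $x=1+s$ and define
\begin{align}
J_\ell&=\int_{x-1}^{x+1}\frac{d\xi}{\xi}\,\xi^{-\nu}z^\ell,\nonumber\\
z&=2x-\xi-\frac{x^2-1}{\xi}.
\end{align}
The function $z$ vanishes at both endpoints. With $D=\xi\,d/d\xi$, it obeys
$D^2z=z-2x$ and $(Dz)^2=z^2-4xz+4$. Hence
\begin{equation}
\frac{D^2z^{\ell+1}}{\ell+1}=(\ell+1)z^{\ell+1}-2x(2\ell+1)z^\ell
+4\ell z^{\ell-1}.
\end{equation}
Integrate this against $\xi^{-\nu}d\xi/\xi$, and integrate the left-hand side
by parts twice. For $\ell\ge1$ there are no boundary terms, and
\begin{equation}
2x(2\ell+1)J_\ell=\frac{(\ell+1)^2-\nu^2}{\ell+1}J_{\ell+1}+4\ell J_{\ell-1}.
\end{equation}
It follows that
\begin{equation}
f_\ell=\frac{\Gamma(\ell+1+\nu)}{\Gamma(1+\nu)\,2^\ell\,\ell!}\,J_\ell
\end{equation}
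satisfies Eq.~(\ref{eq:rec}). It is bounded, because
$0\le z/2\le x-\sqrt{x^2-1}<1$. Any bounded solution $\delta_\ell$ with
$\delta_0=0$ obeys $x\sup|\delta_\ell|\le\sup|\delta_\ell|$ and so vanishes.
Therefore $F_\ell=f_\ell/f_0$.

For $\ell=0$ the boundary terms survive, with $Dz=\mp2$ at $\xi=x\pm1$. They
give
\begin{equation}
xf_0-(1-\nu)f_1=s^{-\nu}+(s+2)^{-\nu},
\end{equation}
while direct integration gives $\nu f_0=s^{-\nu}-(s+2)^{-\nu}$.
Equation~(\ref{eq:gF}) now reads
\begin{equation}
\frac1g=\frac{xf_0-(1-\nu)f_1-\nu f_0}{f_0}=\frac{2(s+2)^{-\nu}}{f_0},
\end{equation}
which is Eq.~(\ref{eq:g}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher-Order Corrections}
\label{app:higher}

The terms omitted from Eq.~(\ref{eq:Rexp}) do not accumulate over the many
steps of the cascade. For any nearest-neighbor walk with detailed balance
weights $\pi_\ell$, normalized to $\pi_0=1$,
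\begin{equation}
\frac1g=\min_{h_0=1}\sum_{\ell\ge0}\pi_\ell
\big[s\,h_\ell^2+b_\ell(h_{\ell+1}-h_\ell)^2\big].
\end{equation}
Indeed, the minimum is at $h_\ell=F_\ell$, where the sum equals
$s+b_0(1-F_1)$. The omitted terms multiply the rates by
$1+O(\eta^2\ln n/L^2)$. Since $\sum L^{-2}$ converges, every $\pi_\ell$ and
$b_\ell$ changes by a factor $1+O(\eta^2\ln n)$, uniformly in $\ell$. The same
is then true of $g$, uniformly in $s$. In particular, at fixed energy these
terms change the coefficient of $s^{-\nu}$ but not the exponent.

The same terms also carry away energy. Weighting the bremsstrahlung term of
Eq.~(\ref{eq:R}) by $\omega/E\sim w/n$ and summing up to $w\sim n/L$ gives a
fractional loss $O(\eta^2/L^3)$ per unit $\tau$. The mean time spent at a given
$\ell$ before annihilation is at most $\pi_\ell[1/\eps+1/(1-\nu)]$ in the
frozen walk, with $\pi_\ell\le2\ell+1$. The sum over $\ell$ converges, so the
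mean fraction of $E$ lost to hard quanta is $O[\eta^2(1+1/\eps)]$. For
$\eps\gtrsim1/\ln n$ this is again $O(\eta^2\ln n)$. It gives an additive
correction of this order to the total probability of reaching the ground
state.

\begin{thebibliography}{99}

\bibitem{KL}
J.~Kang and M.~A.~Luty, JHEP {\bf 0911}, 065 (2009) [arXiv:0805.4642].

\bibitem{HKM}
R.~Harnik, G.~D.~Kribs and A.~Martin, ``Quirks at the Tevatron and Beyond,''
arXiv:1106.2569.

\bibitem{CDF}
T.~Aaltonen {\it et al.} [CDF Collaboration], Phys.\ Rev.\ D {\bf 89}, 092001
(2014) [arXiv:1402.7044].

\bibitem{Burdman}
G.~Burdman, Z.~Chacko, H.~S.~Goh, R.~Harnik and C.~A.~Krenke, Phys.\ Rev.\ D
{\bf 78}, 075028 (2008) [arXiv:0805.4667].

\bibitem{HW}
R.~Harnik and T.~Wizansky, Phys.\ Rev.\ D {\bf 80}, 075015 (2009)
[arXiv:0810.3948].

\bibitem{Forsyth1}
J.~Forsyth, M.~Low, C.~Tenney and C.~B.~Verhaaren, ``Visible Collider Signals
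of Natural Quirks,'' arXiv:2504.02940.

\bibitem{SUEP}
D.~Curtin {\it et al.}, ``Quirk SUEP,'' arXiv:2506.11192.

\bibitem{Forsyth2}
J.~Forsyth, M.~Low, C.~Tenney and C.~B.~Verhaaren, ``Semi-visible Emerging
Jets from Natural Quirks,'' arXiv:2612.15708; see Sec.~2.1 and footnote 4.

\bibitem{LL}
L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics: Non-Relativistic
Theory} (Pergamon, 1977), Ch.~VII.

\bibitem{BS}
H.~A.~Bethe and E.~E.~Salpeter, {\it Quantum Mechanics of One- and
Two-Electron Atoms} (Springer, 1957).

\bibitem{Aitken}
K.~Aitken, A.~Cherman, E.~Poppitz and L.~G.~Yaffe, ``QCD on a small circle,''
arXiv:1707.08971.

\bibitem{Gillis}
J.~Gillis, Quart.\ J.\ Math.\ {\bf 7}, 144 (1956); for a review see M.~Onofri,
G.~Pozzoli, M.~Radice and R.~Artuso, arXiv:2007.12040.

\end{thebibliography}
\end{document}
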